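\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sK}{\mathscr{K}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Linear subspaces on smooth hypersurfaces]
{Singularities of the space of linear subspaces on smooth hypersurfaces}
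\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of R.~Beheshti and E.~Riedl, the space $F_k(X)$ of $k$-planes
on any smooth complex hypersurface $X\subset\PP^n$ of degree $d$ is
irreducible of the expected dimension once $n$ is about $2d^k/k!$.

We examine the singularities of this space. They can fail to be rational
for much larger $n$.

We prove that $F_k(X)$ has canonical singularities for every smooth $X$ of
degree $d\geq3$ when $n\geq\binom{d+k}{k+1}+\binom{d+k-1}{k}-2$, and that the
leading term of this bound is optimal. Thus, for fixed $k$, the threshold is
$d^{k+1}/(k+1)!+O(d^k)$, which to leading order is the point where $F_k(X)$
becomes a Fano variety.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X\subset\PP^n$ is a hypersurface of degree $d\geq3$ over $\CC$.
For $k\geq1$, we write $F_k(X)$ for the Fano scheme of $k$-planes in $X$.
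Its geometry is governed by the three numbers
\[
r:=\binom{d+k}{k},\qquad b:=\binom{d+k-1}{k},\qquad
D:=\binom{d+k}{k+1}=\frac{dr}{k+1}.
\]
The scheme $F_k(X)$ is locally defined by $r$ equations in a Grassmannian, so
that its \emph{expected dimension} is
\[
\delta_k:=(k+1)(n-k)-r.
\]
When it has this dimension, its dualizing sheaf is $\sO(D-n-1)$ in the
Pl\"ucker embedding.

If $X$ is \emph{general}, then $F_k(X)$ is empty or smooth of dimension
$\delta_k$, and it is a Fano manifold for $n\geq D$; see O.~Debarre and
L.~Manivel \cite{DM}. One would like to know how much of this picture
survives for an \emph{arbitrary smooth} $X$.

Most work on this question concerns the dimension. After J.~Harris, B.~Mazur
and R.~Pandharipande \cite{HMP} had treated very large $n$, R.~Beheshti and
E.~Riedl \cite{BR} proved that $F_k(X)$ is irreducible of dimension
$\delta_k$ for $n\geq2b+k$. For lines, C.~Yu \cite{Yu} has recently proved the
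Debarre--de Jong conjecture, and has shown that $F_1(X)$ is normal for
$n\geq d+2$. For conics, the case $d\leq6$ was studied by K.~Furukawa
\cite{Fu}.

In order to read the birational geometry of such a space from its dualizing
sheaf, one needs its singularities to be canonical, and here much less is
known. For spaces of curves this was proved by J.~Glas \cite{Gl} and by Glas
and M.~Hase-Liu \cite{GH}, using the circle method, when $n$ is exponentially
large in $d$. D.~Kazhdan and T.~Ziegler \cite{KZ} obtained flatness and
rational singularities for polynomial maps of sufficiently high rank.

We determine, for every $k$, the asymptotically optimal range in which
$F_k(X)$ has canonical singularities for all smooth $X$.

\begin{thm}\label{thm:main}
Let $d\geq3$ and $k\geq1$.
\begin{enumerate}
\item[(a)] Assume $n\geq D+b-2$. Then, for every smooth hypersurface
$X\subset\PP^n$ of degree $d$, the scheme $F_k(X)$ is a locally factorial Fano
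variety of dimension $\delta_k$ with canonical singularities.
\item[(b)] Assume $2k+2\leq n<D-(k+1)(d-2)$, and let $X$ be the Fermat
hypersurface. Then $F_k(X)$ either has dimension greater than $\delta_k$ or
has a non-rational singularity.
\end{enumerate}
\end{thm}

Since $b/D=(k+1)/(d+k)$, both bounds are $d^{k+1}/(k+1)!+O(d^k)$ for fixed
$k$. For lines, the threshold lies between $(d^2-3d+8)/2$ and $(d^2+3d-4)/2$.
It is therefore quadratic in $d$, although the threshold for normality is
linear. We do not determine its exact value, and for $k$ much larger than $d$
our two bounds differ by a factor of about $2$.

The theorem has a counterpart for arbitrary forms. Let $f$ be a form of degree
$d$ on a vector space $V$, and consider the restriction map
\[
\Phi_f:\Hom(\CC^{k+1},V)\rightarrow\CC[t_0,\dots,t_k]_d,\qquad
x\mapsto f\circ x.
\]
Its fiber over $g$ parametrizes all ways of obtaining $g$ from $f$ by a linear
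substitution. Maps of this kind were studied in \cite{HMP}, \cite{St},
\cite{KZ}.

\begin{cor}\label{cor:FRS}
If the common zero set of the partial derivatives of $f$ has codimension
$\geq D+b-1$ in $V$, then $\Phi_f$ is flat, and all of its fibers are integral
with rational singularities.
\end{cor}

Here $D+b-1$ cannot be replaced by $D$ (see Example~\ref{ex:vertex}). Since
the conclusion holds for every fiber, it also applies to non-linear
subvarieties of $X$. We record the case of conics, where we make no claim of
optimality.

\begin{cor}\label{cor:conics}
If $X\subset\PP^n$ is smooth and $n\geq\binom{d+2}{3}+\binom{d+1}{2}-2$, then
the whole Hilbert scheme $\Hilb^{2t+1}(X)$ is integral of dimension $3n-2d-2$
and has canonical singularities.
\end{cor}

The proof of Theorem~\ref{thm:main} compares two estimates for one number.
Let $Z$ be an irreducible component of the non-rational locus of $F_k(X)$,
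and let $a(Z)$ be the dimension of the family of members of $Z$ containing a
fixed general hyperplane of a general member.
In \S\ref{sec:upper}, we deduce $a(Z)\leq b-k-3$ from the smoothness of $X$
(Lemmas~\ref{lem:corank} and~\ref{lem:upper}). That section is a version of
the argument of Beheshti and Riedl \cite{BR}.
In \S\ref{sec:lower}, we prove that $a(Z)\geq n-k-D$ for some $Z$
(Proposition~\ref{prop:lower}); this is the new step. We construct a sheaf on
a flag variety which is supported over the non-rational locus, and we show
that $n-k-D$ of its twists have no direct images. Counting roots of a Hilbert
polynomial by means of a vanishing theorem goes back to S.~Kobayashi and
T.~Ochiai \cite{KO}, and related lower bounds for the dimension of non-klt loci
of homogeneous ideals are due to T.~de~Fernex, L.~Ein and M.~Musta\c{t}\u{a}
\cite{dFEM}. The proofs of the corollaries and the examples close the paper.

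\section{The locus swept out by obstructed planes}\label{sec:upper}

We fix some notation. Put $N:=n+1$, write $\PP^n=\PP(V)$ for the space of
one-dimensional subspaces of $V=\CC^N$, and let $f$ be the equation of a smooth
hypersurface $X$. A $k$-plane is identified with a subspace $\Lambda\subset V$
of dimension $k+1$. We set
\[
\GG:=\Gr(k+1,V),\qquad\GG':=\Gr(k,V),
\]
with tautological subbundles $S$ and $S'$. Then $F_k(X)\subset\GG$ is the zero
scheme of the section of $E:=\Sym^dS^\vee$ defined by $f$. The bundle $E$ has
rank $r$, and $\det E=(\det S^\vee)^{\otimes D}$. Let
\[
\sU:=\{\,(\Lambda',\Lambda)\in\GG'\times\GG\mid\Lambda'\subset\Lambda\,\}
\]
be the flag variety, with projections $\pi:\sU\rightarrow\GG$ and
$\ev:\sU\rightarrow\GG'$. These are projective bundles with fibers $\PP^k$ and
$\PP^{N-k-1}$. For a subscheme $Z\subset\GG$ we write $\sU_Z:=\pi^{-1}(Z)$. If
$Z$ is closed and irreducible, we set
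\[
a(Z):=\dim\sU_Z-\dim\ev(\sU_Z).
\]

For $\Lambda\in F_k(X)$, let $W_\Lambda\subset\Sym^{d-1}\Lambda^\vee$ be the
span of the restrictions to $\Lambda$ of the partial derivatives of $f$, and put
\[
h(\Lambda):=\dim(\Sym^{d-1}\Lambda^\vee/W_\Lambda)=b-\dim W_\Lambda.
\]
The differential at $\Lambda$ of the section of $E$ is a linear map
$\Hom(\Lambda,V/\Lambda)\rightarrow\Sym^d\Lambda^\vee$ whose image is
$\Lambda^\vee\cdot W_\Lambda$.

\begin{defn}
We say that $\Lambda\in F_k(X)$ is \emph{obstructed} if
$\Lambda^\vee\cdot W_\Lambda\neq\Sym^d\Lambda^\vee$.
\end{defn}

At an unobstructed plane, $F_k(X)$ is smooth of dimension $\delta_k$.

\begin{lem}\label{lem:corank}
If $\Lambda$ is obstructed, then $h(\Lambda)\geq2$.
\end{lem}

\begin{proof}
Take a linear functional $\lambda\neq0$ on $\Sym^d\Lambda^\vee$ which vanishes
on $\Lambda^\vee\cdot W_\Lambda$. For $u\in\Lambda^\vee$, the functional
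$\lambda_u(g):=\lambda(ug)$ vanishes on $W_\Lambda$. The linear map
$u\mapsto\lambda_u$ is not zero, so it suffices to exclude that it has rank one.

In that case its kernel consists of the linear forms vanishing at some
$p\in\Lambda\setminus\{0\}$. Then $\lambda$ kills all forms of degree $d$
vanishing at $p$, and so is a non-zero multiple of evaluation at $p$. Choosing
$u$ with $u(p)\neq0$, we see that all elements of $W_\Lambda$ vanish at $p$.
This contradicts the smoothness of $X$.
\end{proof}

\begin{lem}[cf.\ \cite{BR}]\label{lem:upper}
Let $Z\subset F_k(X)$ be an irreducible closed subset whose general member
satisfies $h(\Lambda)=h\geq1$. Then
\[
a(Z)\leq b-h-k-1.
\]
\end{lem}

\begin{proof}
For $(\Lambda',\Lambda)\in\sU_Z$, let $u\in\Lambda^\vee$ be an equation of
$\Lambda'$. Let $\sU^\circ\subset\sU_Z$ be the open subset on which
$h(\Lambda)=h$ and $u^{d-1}\notin W_\Lambda$. It is non-empty, because the
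powers $u^{d-1}$ span $\Sym^{d-1}\Lambda^\vee$. Fix a general
$\Lambda'\in\ev(\sU^\circ)$ with a basis $e_1,\dots,e_k$, and set
\[
T:=\{\,v\in V\setminus\Lambda'\mid(\Lambda',\Lambda'+\CC v)\in\sU^\circ\,\}.
\]
Then $\dim T=a(Z)+k+1$.

Let $A$ be the affine space of linear functionals $\lambda$ on
$\CC[t_0,\dots,t_k]_{d-1}$ such that $\lambda(t_0^{d-1})=1$. It has dimension
$b-1$. We define $I\subset T\times A$ by the equations
\begin{equation}\label{eq:crit}
\lambda\bigl((\partial_if)(t_0v+t_1e_1+\dots+t_ke_k)\bigr)=0
\qquad(0\leq i\leq n).
\end{equation}
By the definition of $\sU^\circ$, every fiber of $I\rightarrow T$ is an affine
space of dimension $h-1$. Hence $\dim I=a(Z)+k+h$.

Now fix $\lambda\in A$. As a polynomial in $v$, the left side of
\eqref{eq:crit} is $(\partial_if)(v)$ plus terms of degree less than $d-1$. The
forms $\partial_if$ have no common zero in $\PP(V)$. Therefore the solution set
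of \eqref{eq:crit} in $V$ has no point at infinity, and so it is finite. Thus
$I\rightarrow A$ has finite fibers, and $a(Z)+k+h\leq b-1$.
\end{proof}

\begin{prop}[cf.\ \cite{BR}]\label{prop:normal}
Assume $N\geq2b+2$. Then $F_k(X)$ is an integral, normal and locally factorial
local complete intersection of dimension $\delta_k>0$. Moreover, every linear
subspace of $X$ of dimension less than $k$ lies in a $k$-plane of $X$.
\end{prop}

\begin{proof}
We use induction on $k$, starting from $F_0(X)=X$ and $\delta_0=n-1$. This is
possible since $b$ increases with $k$. Note that $b\geq k+2$, and that
\begin{equation}\label{eq:delta}
\delta_k=\delta_{k-1}+N-2k-1-b.
\end{equation}

The $k$-planes of $X$ containing a given $\Lambda'\in F_{k-1}(X)$ are cut out
in $\PP(V/\Lambda')=\PP^{N-k-1}$ by $b$ forms, namely the coefficients of the
monomials divisible by $t_0$ in $f(t_0v+t_1e_1+\dots+t_ke_k)$. Since
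$N-k-1>b$, they form a connected set of positive dimension. Hence the proper map
$\sU_{F_k(X)}\rightarrow F_{k-1}(X)$ is surjective with connected fibers. This
proves the last assertion, and shows that $F_k(X)$ is connected of positive
dimension.

For $Z$ as in Lemma~\ref{lem:upper}, we have
$\dim Z+k\leq\delta_{k-1}+a(Z)$. By \eqref{eq:delta}, this gives
\begin{equation}\label{eq:codim}
\dim Z\leq\delta_k-(N-2b+h).
\end{equation}
By Lemma~\ref{lem:corank}, the obstructed locus therefore has dimension at most
$\delta_k-4$. Every component of $F_k(X)$ has dimension at least $\delta_k$, so
its general member is unobstructed. It follows that $F_k(X)$ is a local complete
intersection of pure dimension $\delta_k$ which is smooth in codimension $3$.
Such a scheme is normal by Serre's criterion, and locally factorial by
\cite[XI, Corollaire 3.14]{SGA2}. Being connected, it is integral.
\end{proof}

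\section{Planes through a fixed hyperplane: direct images of the dualizing sheaf}
\label{sec:lower}

We keep the notation of \S\ref{sec:upper}.

\begin{rem}\label{rem:facts}
We will use the following results, all over $\CC$.
\begin{enumerate}
\item[(i)] (Relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM}.)
If $g:Y\rightarrow B$ is a projective morphism from a smooth variety and $M$ is
a $g$-nef and $g$-big line bundle, then $R^ig_*(\omega_Y\otimes M)=0$ for
$i>0$. In particular, $R^ig_*\omega_Y=0$ for $i>0$ if $g$ is birational.
\item[(ii)] (Kempf's criterion; see \cite[\S5.1]{KM}.) Let $Y$ be a normal
Cohen--Macaulay variety with a resolution $\nu:\tilde Y\rightarrow Y$. Then the
non-rational locus of $Y$ is the support of $\omega_Y/\nu_*\omega_{\tilde Y}$.
If $Y$ is Gorenstein, then it has rational singularities if and only if it has
canonical singularities.
\item[(iii)] (Elkik \cite{El}.) Let $Y\rightarrow B$ be a flat morphism of
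schemes of finite type. The set of points of $Y$ at which the fiber has a
rational singularity is open. If $B$ is smooth, then $Y$ has rational
singularities at these points.
\item[(iv)] (Musta\c{t}\u{a} \cite{Mu}.) If a variety $Y$ is a local complete
intersection with rational singularities, then its scheme of $m$-jets is
irreducible of dimension $(m+1)\dim Y$ for all $m$.
\end{enumerate}
\end{rem}

The key step is the following lower bound, which works against
Lemma~\ref{lem:upper}.

\begin{prop}\label{prop:lower}
Assume $N\geq2b+2$, and suppose that the non-rational locus
$\Sigma\subset F_k(X)$ is non-empty. Then some irreducible component $Z$ of
$\Sigma$ satisfies
\[
a(Z)\geq N-k-1-D.
\]
\end{prop}

Its proof rests on two lemmas. We put $F:=F_k(X)$ and $P:=\sU_F$, and we let
$L:=(\pi^*S/\ev^*S')^\vee$ be the relative hyperplane bundle of
$\ev:\sU\rightarrow\GG'$. The restriction of $\ev$ to $P$ need not be flat over
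its image, and we will not use base change for it.

\begin{lem}\label{lem:koszul}
Assume $N\geq2b+2$. Then $R^i\ev_*(\omega_P\otimes L^m)=0$ for all $i\geq0$ and
all $m$ with $1\leq m\leq N-k-1-D$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:normal}, $P$ is the zero scheme of a regular section of
$\pi^*E$. The Koszul complex and adjunction give an exact sequence
\begin{equation}\label{eq:koszul}
0\rightarrow\omega_{\sU}\rightarrow\omega_{\sU}\otimes\pi^*E\rightarrow\cdots
\rightarrow\omega_{\sU}\otimes{\textstyle\bigwedge^r}\pi^*E
\rightarrow\omega_P\rightarrow0.
\end{equation}
The bundle $\pi^*S^\vee$ is an extension of $\ev^*S'^\vee$ by $L$. Hence
$\pi^*E$ has a filtration with quotients
$L^j\otimes\ev^*\Sym^{d-j}S'^\vee$ for $0\leq j\leq d$. The exponents $j$ are
non-negative. Counted with the ranks of these quotients, they add up to $D$,
since $\det E=(\det S^\vee)^{\otimes D}$. Therefore each exterior power of
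$\pi^*E$ has a filtration whose quotients are of the form $L^s\otimes\ev^*B$,
where $B$ is a vector bundle on $\GG'$ and $0\leq s\leq D$.

Up to a line bundle pulled back from $\GG'$, we have
$\omega_{\sU}=L^{-(N-k)}$. So, after twisting by $L^m$, every term of
\eqref{eq:koszul} other than $\omega_P$ is filtered by bundles
$L^{m+s-(N-k)}\otimes\ev^*B$, where
\[
-(N-k-1)\leq m+s-(N-k)\leq-1.
\]
All direct images of these bundles under the $\PP^{N-k-1}$-bundle $\ev$ vanish,
and the assertion follows.
\end{proof}

\begin{lem}\label{lem:roots}
Let $\sQ\neq0$ be a coherent sheaf on $\sU$, and let $\eta$ be the generic point
of an irreducible component of $\ev(\Supp\sQ)$. Suppose that there are $c$
distinct integers $m$ such that $R^i\ev_*(\sQ\otimes L^m)=0$ for all $i\geq0$.
Then the fiber of $\Supp\sQ$ over $\eta$ has dimension at least $c$.
\end{lem}

\begin{proof}
We localize the base at $\eta$. Then $\sQ$ is supported in the closed fiber, so
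it is killed by a power of the maximal ideal $\mathfrak m$ of
$\sO_{\GG',\eta}$. Hence the number
\[
\chi(m):=\sum_i(-1)^i\operatorname{length}
\bigl(R^i\ev_*(\sQ\otimes L^m)\bigr)_\eta
\]
is finite. By additivity, $\chi$ is the sum of the Hilbert polynomials of the
finitely many non-zero sheaves $\mathfrak m^j\sQ/\mathfrak m^{j+1}\sQ$ on the
projective space $\ev^{-1}(\eta)$. These have positive leading coefficients. So
$\chi$ is a non-zero polynomial, and its degree is the dimension of the fiber of
$\Supp\sQ$ over $\eta$. By assumption it has $c$ distinct roots.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume $c:=N-k-1-D>0$. Take a projective resolution
$\nu_0:\tilde F\rightarrow F$. Its base change $\nu:\tilde P\rightarrow P$ by
the $\PP^k$-bundle $\pi:P\rightarrow F$ is a resolution of $P$. We set
$\sK:=\nu_*\omega_{\tilde P}$ and define $\sQ$ by
\begin{equation}\label{eq:Q}
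0\rightarrow\sK\rightarrow\omega_P\rightarrow\sQ\rightarrow0.
\end{equation}
Since $\pi$ is smooth, we have
$\sQ\simeq\pi^*(\omega_F/\nu_{0*}\omega_{\tilde F})\otimes\omega_{P/F}$. Hence
$\Supp\sQ=\sU_\Sigma$ by Remark~\ref{rem:facts}(ii).

Let $1\leq m\leq c$. As $L$ is $\ev$-ample and $\nu$ is birational, $\nu^*L^m$
is nef and big relative to $\ev\circ\nu$. Applying Remark~\ref{rem:facts}(i) to
$\nu$ and to $\ev\circ\nu$, we obtain
\[
R^i\ev_*(\sK\otimes L^m)
=R^i(\ev\circ\nu)_*(\omega_{\tilde P}\otimes\nu^*L^m)=0\qquad(i>0).
\]
Together with Lemma~\ref{lem:koszul} and the long exact sequence of
\eqref{eq:Q}, this gives
\[
R^i\ev_*(\sQ\otimes L^m)=0\qquad(i\geq0,\ 1\leq m\leq c).
\]

Let $\eta$ be the generic point of an irreducible component of
$\ev(\sU_\Sigma)$. By Lemma~\ref{lem:roots}, there is an irreducible component
$Z$ of $\Sigma$ such that the fiber of $\sU_Z$ over $\eta$ has dimension at least
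$c$. The irreducible closed set $\ev(\sU_Z)$ contains $\eta$ and lies in
$\ev(\sU_\Sigma)$, so $\eta$ is its generic point. Therefore that fiber has
dimension $a(Z)$.
\end{proof}

We can now combine the two estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The hypothesis reads $N\geq D+b-1$. Since $d\geq3$, we have
$D-b=\binom{d+k-1}{k+1}\geq k+2\geq3$, and hence $N\geq2b+2$. By
Proposition~\ref{prop:normal}, $F$ is a normal, locally factorial variety of
dimension $\delta_k$, and a local complete intersection.

Suppose that its non-rational locus is non-empty, and take $Z$ as in
Proposition~\ref{prop:lower}. All members of $Z$ are singular points of $F$, so
they are obstructed. By Lemmas~\ref{lem:corank} and~\ref{lem:upper},
\[
N-k-1-D\leq a(Z)\leq b-k-3.
\]
Thus $N\leq D+b-2$, contrary to the hypothesis. Hence $F$ has rational
singularities, and they are canonical because $F$ is Gorenstein. Finally,
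$\omega_F^{-1}=\sO_F(N-D)$ is ample.

(b) This is shown in Example~\ref{ex:Fermat} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FRS}]
We write $M(f):=\Phi_f^{-1}(0)$, a cone defined by $r$ forms of degree $d$.

\smallskip\noindent\emph{Step 1.}
Assume that $f$ defines a smooth hypersurface $X$, so that
$N=\dim V\geq D+b-1$. We show that $M:=M(f)$ is an integral complete
intersection with rational singularities.

Let $Y\rightarrow F$ be the vector bundle with fiber $\Hom(\CC^{k+1},\Lambda)$
over $\Lambda$. It has rational singularities by Theorem~\ref{thm:main}(a). Let
$\Delta\subset Y$ be the prime divisor of non-invertible maps. The natural
morphism $\mu:Y\rightarrow M$ is proper, and it is surjective by
Proposition~\ref{prop:normal}. It identifies $Y\setminus\Delta$ with the open
subscheme of injective maps in $M$. Hence $M$ is irreducible of dimension
$\delta_k+(k+1)^2=(k+1)N-r$, and so it is a complete intersection. A
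non-injective element of $M$ factors through a member of $F_{k-1}(X)$. These
elements form a set of dimension at most $\delta_{k-1}+k(k+1)$, which by
\eqref{eq:delta} has codimension at least $N-k-b\geq2$. Thus $M$ is normal.

Let $\theta$ be a generator of $\omega_M\simeq\sO_M$. As a rational section of
$\omega_Y$, it has divisor $j\Delta$ for some integer $j$. The line bundles
$\sO_Y(\Delta)$ and $\omega_Y$ are the pullbacks of
\[
\det S|_F=\sO_F(-1)\quad\text{and}\quad
\omega_F\otimes\sO_F(k+1)=\sO_F(D-N+k+1).
\]
Restricting to the zero section $F$, which is projective of positive dimension,
we find $j=N-D-k-1\geq b-k-2\geq0$. So $\theta$ is regular on $Y$, and hence on
a resolution of $Y$. By Remark~\ref{rem:facts}(ii), $M$ has rational
singularities.

\smallskip\noindent\emph{Step 2.}
We extend the conclusion of Step 1 to every $f$ as in the statement. Let
$V'\subset V$ be a general subspace of dimension $D+b-1$. It meets the common
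zero set of the partial derivatives of $f$ only at $0$, so $f':=f|_{V'}$ defines
a smooth hypersurface by Bertini's theorem. Now $M(f')$ is the fiber over $0$ of
the linear projection
\[
M(f)\rightarrow\Hom(\CC^{k+1},V/V').
\]
By Step 1, the $r$ equations of $M(f)$ and the coordinates of this projection
together form a homogeneous regular sequence. Hence $M(f)$ is a complete
intersection and the projection is flat. By Remark~\ref{rem:facts}(iii), $M(f)$
has rational singularities near its vertex, and so everywhere. In particular it
is a normal cone, and therefore integral.

\smallskip\noindent\emph{Step 3.}
The components of $\Phi_f$ form a homogeneous regular sequence. Hence $\Phi_f$
is flat, and the coordinate ring of each fiber, filtered by degree, has the
coordinate ring of $M(f)$ as its associated graded ring. So each fiber is
integral. By Remark~\ref{rem:facts}(iii), the points at which the fiber of
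$\Phi_f$ has a rational singularity form an open set. This set contains $0$, and
it is invariant under scaling because $\Phi_f$ is homogeneous. Thus it is the
whole space.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conics}]
We take $k=2$ and write $A_j:=\CC[t_0,t_1,t_2]_j$. Consider the scheme
\[
H:=\{\,(x,q,g)\in\Hom(\CC^3,V)\times(A_2\setminus\{0\})\times A_{d-2}
\mid\Phi_f(x)=qg\,\}.
\]
The map $(x,q,g)\mapsto(q,g)$ is a base change of $\Phi_f$ to a smooth
irreducible variety. By Corollary~\ref{cor:FRS} and
Remark~\ref{rem:facts}(iii), $H$ is an integral local complete intersection with
rational singularities, of dimension
\[
3N-\tbinom{d+2}{2}+6+\tbinom{d}{2}=3n-2d+8.
\]
Let $H^\circ\subset H$ be the non-empty open subset where $x$ is injective. Since
multiplication by $q$ embeds $A_{d-2}$ in $A_d$ as a subbundle, $H^\circ$ is the
scheme of pairs $(x,q)$ such that $f$ vanishes on the image under $x$ of the
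conic $(q=0)$. Hence it is a $(\mathrm{GL}_3\times\CC^*)$-torsor over
$\Hilb^{2t+1}(X)$, and the assertion follows.
\end{proof}

\begin{ex}\label{ex:Fermat}
Let $n\geq2k+2$, and put $s:=N-2k-2\geq1$. In suitable coordinates, the Fermat
hypersurface $X\subset\PP^n$ is defined by
\[
f=\sum_{i=0}^k(x_i^d-z_i^d)+\sum_{j=1}^sy_j^d.
\]
It contains the $k$-plane $\Lambda_0$ given by $z_i=x_i$ and $y_j=0$ for all
$i,j$. Let $\ell_1,\dots,\ell_s$ be linear forms in $x_0,\dots,x_k$ with
coefficients in the maximal ideal of $\CC[\varepsilon]/(\varepsilon^d)$. Then
$\ell_j^d=0$, so the equations $z_i=x_i$, $y_j=\ell_j$ define a $(d-1)$-jet of
$F_k(X)$ at $\Lambda_0$. These jets form a family of dimension
$(d-1)(k+1)s>0$.

Suppose that $F_k(X)$ has dimension $\delta_k$ and a rational singularity at
$\Lambda_0$. Then $\delta_k>0$, since a reduced point has only one jet. By
Remark~\ref{rem:facts}(iv), the $(d-1)$-jets at $\Lambda_0$ form a proper closed
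subset of an irreducible scheme of dimension $d\delta_k$. Hence
\[
(d-1)(k+1)(N-2k-2)<d(k+1)(N-k-1)-dr.
\]
Since $dr=(k+1)D$, this says $N>D-(k+1)(d-2)$, which proves
Theorem~\ref{thm:main}(b).

In particular, for $2b+1\leq n<D-(k+1)(d-2)$, the scheme $F_k(X)$ is a normal,
locally factorial variety of the expected dimension whose singularities are not
rational.
\end{ex}

\begin{ex}\label{ex:vertex}
Let $f$ be any form of degree $d$ in $N=D$ variables. Every $(d-1)$-jet of
$\Hom(\CC^{k+1},V)$ at $0$ is a jet of $M(f)$. These jets form a family of
dimension
\[
(d-1)(k+1)D=d\bigl((k+1)D-r\bigr).
\]
By Remark~\ref{rem:facts}(iv), $M(f)$ cannot be a variety of codimension $r$
with rational singularities. So the conclusion of Corollary~\ref{cor:FRS} fails
for every such $f$, even when $f$ defines a smooth hypersurface.
\end{ex}

\begin{thebibliography}{dFEM}

\bibitem[BR]{BR}
R.~Beheshti and E.~Riedl, \emph{Linear subspaces of hypersurfaces},
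Duke Math. J. \textbf{170} (2021); arXiv:1903.02481.

\bibitem[DM]{DM}
O.~Debarre and L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires
contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998).

\bibitem[dFEM]{dFEM}
T.~de~Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Bounds for log canonical
thresholds with applications to birational rigidity}, Math. Res. Lett.
\textbf{10} (2003).

\bibitem[El]{El}
R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations},
Invent. Math. \textbf{47} (1978).

\bibitem[Fu]{Fu}
K.~Furukawa, \emph{Dimension of the space of conics on Fano hypersurfaces},
arXiv preprint (2017).

\bibitem[Gl]{Gl}
J.~Glas, \emph{Canonical singularities on moduli spaces of rational curves via
the circle method}, arXiv preprint (2024).

\bibitem[GH]{GH}
J.~Glas and M.~Hase-Liu, \emph{Terminal singularities of the moduli space of
curves on low degree hypersurfaces and the circle method}, arXiv preprint (2024).

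\bibitem[HMP]{HMP}
J.~Harris, B.~Mazur and R.~Pandharipande, \emph{Hypersurfaces of low degree},
Duke Math. J. \textbf{95} (1998).

\bibitem[KMM]{KMM}
Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model
problem}, Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem[KZ]{KZ}
D.~Kazhdan and T.~Ziegler, \emph{Applications of algebraic combinatorics to
algebraic geometry}, Indag. Math. \textbf{32} (2021).

\bibitem[KO]{KO}
S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces
and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973).

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem[Mu]{Mu}
M.~Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical
singularities}, Invent. Math. \textbf{145} (2001).

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
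th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[St]{St}
J.~Starr, \emph{Fano varieties and linear sections of hypersurfaces},
arXiv preprint (2006).

\bibitem[Yu]{Yu}
C.~Yu, \emph{Dimensions of Fano schemes of lines on hypersurfaces},
arXiv:2610.38812.

\end{thebibliography}

\end{document}
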